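# Partially Dynamic Minimum-Cost Arborescences in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimum-cost arborescence, or directed minimum spanning tree, of a graph with $m$ edges and $n$ vertices can be found in time $O(m+n\log n)$ [Gabow et al., Combinatorica 86]. Its undirected counterpart can be maintained under edge updates in polylogarithmic amortized time. For arborescences, conditional lower bounds exclude such a result unless one allows approximation and restricts the updates to insertions only or deletions only. Even in these two settings, we know of no earlier $(1+\epsilon)$-approximation that provably beats recomputation.

We solve both settings in total update time $m^{1+o(1)}/\epsilon$. Under insertions, a deterministic algorithm maintains a $(1+\epsilon)$-approximate arborescence. Under deletions, a Las Vegas algorithm maintains the optimal cost within a factor $1+\epsilon$ against an adaptive adversary. Up to subpolynomial factors, the dependence on $m$ is optimal, and so is the dependence on $\epsilon$ under the OMv conjecture. The algorithms are reductions to incremental minimum-cost flow and to decremental single-source distances.

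## 1 Introduction

Let $G=(V,E)$ be a directed graph with a root $r$ and non-negative edge costs. An *arborescence* is a spanning tree whose edges are all directed away from $r$, and $\mathrm{OPT}$ denotes the least cost of one. The contraction algorithm of Chu and Liu [CL65] and Edmonds [Edm67] finds an optimal arborescence, and it can be implemented in time $O(m+n\log n)$ [Tar77, GGST86].

We study this problem in a changing graph. Undirected minimum spanning trees can be maintained under insertions and deletions in polylogarithmic amortized time [HLT01]. The directed problem is harder because it contains shortest paths: after adding zero-cost edges from a vertex $t$ to all other vertices, $\mathrm{OPT}$ equals the distance from $r$ to $t$ (see [FO19]). The OMv conjecture therefore excludes subpolynomial update time for fully dynamic algorithms with any approximation ratio. It also excludes it for exact *incremental* (insertion-only) or *decremental* (deletion-only) algorithms [HKNS15].

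This leaves approximation in partially dynamic graphs. In that setting, almost-linear total update time is now known for minimum-cost flow [CKL+24, BCK+24] and for single-source distances [Liu25, CLMW26].

Much less is known for arborescences. Pollatos, Telelis and Zissimopoulos [PTZ06] update an optimal solution by redoing only the affected contractions, and Espada et al. [EFR+23] engineer this approach. A single update may, however, affect all contractions. Dahlmeier and Hershkowitz [DH25] show that exact solutions can be forced to change in $\Omega(n)$ edges per insertion. Dey and Kavitha [DK26] obtain a 2-approximation in time $O(n^{3/2})$ after a single transient edge failure. As far as we know, the best total update time for a $(1+\epsilon)$-approximation has remained the $\tilde O(m^2)$ of recomputation.

We reduce this bound to almost-linear in both settings. Throughout, $0<\epsilon\le1$, costs are integers in $[0,W]$ with $1\le W\le n^{O(1)}$, and $m\ge n$ bounds the number of edges that are ever present.

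**Theorem 1.1.** *There is a deterministic data structure with the following operations:*

- *$\mathrm{Insert}(e)$ adds the edge $e$ to $G$;*
- *$\mathrm{Query}()$ returns a pointer to an explicitly stored arborescence of cost at most $(1+\epsilon)\mathrm{OPT}$, or reports that no arborescence exists.*

*Its total update time is $m^{1+o(1)}/\epsilon$, and a query takes constant time.*

**Theorem 1.2.** *There is a randomized data structure with the following operations:*

- *$\mathrm{Delete}(e)$ removes the edge $e$ from $G$;*
- *$\mathrm{Query}()$ returns a number $D$ with $D\le\mathrm{OPT}\le(1+\epsilon)D$, or reports that no arborescence exists.*

*Its answers are always correct, its expected total update time is $m^{1+o(1)}/\epsilon$, and a query takes constant time.*

The adversary in Theorem 1.2 may adapt to all answers, but does not see the internal state of the algorithm. The theorem provides only the cost, as do the decremental algorithms in [BCK+24, CLMW26]. Some restriction of this kind is necessary, since an adaptive adversary can force $\Omega(m^{3/2})$ changes to an explicitly stored $5/4$-approximate arborescence. We prove this in Appendix A. We also note there that total time $m^{1+o(1)}/\epsilon^{1-\delta}$, for any constant $\delta>0$, would refute the OMv conjecture.

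Theorem 1.1 uses the flow algorithm of Chen et al. [CKL+24] as a black box. Theorem 1.2 uses the distance algorithm from the recent preprint of Cui et al. [CLMW26]. Each reduction loses only a factor $\mathrm{polylog}(m)/\epsilon$.

## 2 Preliminaries

Graphs are directed and may have parallel edges but no loops. We write $|H|$ for the number of vertices plus edges of $H$, and $a^+$ for $\max\{a,0\}$. The notation $\tilde O$ hides polylogarithmic factors in $m$. Functions on edges or vertices are extended to sets by summation. An edge $(u,v)$ *enters* $X$ if $u\notin X$ and $v\in X$, and $\mathrm{in}(X)$ is the set of these edges.

Let $r\in S\subseteq V$. An *$S$-forest* is an edge set in which every vertex is reachable from $S$, each vertex outside $S$ has one incoming edge, and the vertices of $S$ have none. Every edge set in which $S$ reaches all vertices contains an $S$-forest. For costs $c$, let $f(c,S)$ be the least cost of an $S$-forest, so that $\mathrm{OPT}(c)=f(c,\{r\})$.

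A *packing* assigns a mass $z_X\ge0$ to each non-empty $X\subseteq V\setminus\{r\}$ such that $\sum_{X:\,e\in\mathrm{in}(X)}z_X\le c(e)$ for every edge $e$. Packings are the dual solutions of the arborescence problem [Ful74]. The next theorem records the sets contracted by Edmonds' algorithm, the amounts it subtracts and the edges it picks.

**Theorem 2.1** ([Edm67, Ful74, Tar77, GGST86]). *If $r$ reaches every vertex, then in time $O(m\log n)$ one can compute a laminar family $\mathcal L$ on $V\setminus\{r\}$ containing all singletons, an integral packing $y$ supported on $\mathcal L$, and a* chosen edge *$e_U\in\mathrm{in}(U)$ for each $U\in\mathcal L$, such that:*

1. *The packing constraint of every chosen edge is tight.*
2. *The* children *of a non-singleton $P\in\mathcal L$, that is, its maximal proper subsets in $\mathcal L$, can be ordered cyclically so that the chosen edge of each child has its tail in the preceding child.*
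3. *After the maximal sets of $\mathcal L$ are contracted, their chosen edges form an arborescence.*

We call this a *contraction structure*, and we regard the maximal sets of $\mathcal L$ as the children of $V$. By property 2 and induction, each set of $\mathcal L$ induces a strongly connected subgraph. Property 2 also shows that $e_U$ enters no set of $\mathcal L$ properly containing $U$. Hence the chosen edges are distinct, and

$$\text{a chosen edge other than } e_U \text{ that enters } U \text{ also enters the parent of } U. \tag{1}$$

We use two dynamic algorithms.

**Theorem 2.2** ([CKL+24, Theorem 1.4]). *Consider a network undergoing $m$ edge insertions, with polynomially bounded integral capacities and costs, a fixed demand and a threshold $F$. A deterministic algorithm with total time $m^{1+o(1)}$ detects the first moment at which the demand can be routed at cost at most $F$.*

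**Theorem 2.3** ([CLMW26, Theorem 1.1]). *Consider an $m$-edge directed graph with integral lengths in $[1,W]$ undergoing edge deletions, a source $s$, and $0<\xi\le1$. A deterministic algorithm with total time $m^{1+o(1)}\xi^{-1}\log W$ explicitly maintains, for every $v$, an estimate between $\mathrm{dist}(s,v)$ and $(1+\xi)\,\mathrm{dist}(s,v)$.*

Routine rounding, carried out in Appendix B, puts Theorem 2.3 into the form we need.

**Lemma 2.4.** *There is $\kappa=m^{o(1)}$ with the following property. Let $H$ be a graph with $|H|=O(m)$ whose lengths are integers in $[0,m^{O(1)}]$ that only increase, each $\tilde O(1)$ times. Let $0<\xi\le1$ with $1/\xi=O(\log m)$. In total time $\tilde O(\kappa|H|)$, we can deterministically maintain integer estimates $\tilde d$ of the distances $d$ from (or to) a fixed vertex set, with $d\le\tilde d\le(1+\xi)d$. Each estimate only increases, and it does so $\tilde O(1)$ times.*

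## 3 Overview

Both algorithms work in *phases*. A phase begins by computing the optimum $D$ and a contraction structure from scratch. It then maintains a certificate that $\mathrm{OPT}$ is still close to $D$, and it ends when the certificate fails.

**Measuring progress.** A certificate can fail although $\mathrm{OPT}$ has not moved, so we need a finer measure of progress. When costs increase, the mass of Edmonds' packing moves only from sets to their subsets, and new mass may appear. We therefore weight the mass on a set $U$ by $1+\ln(n/|U|)$. The resulting potential $\Phi$ is monotone in the costs and within a logarithmic factor of $\mathrm{OPT}$. We show that a failed certificate typically implies a change of $\epsilon D/\mathrm{polylog}(m)$ in $\Phi$.

**A certificate for insertions.** Here we need a lower bound on $\mathrm{OPT}$. Every undirected spanning tree $Q$ gives a relaxation of the problem to an assignment problem. Its value is at least the dual mass on the sets that are connected in $Q$. We build $Q$ from the chosen edges so that all mass on other sets is paid for by a drop in $\Phi$. One incremental flow instance then monitors the whole phase.

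**A hierarchy for deletions.** Now we need an upper bound. Each set of $\mathcal L$ picks a random center, and the sets with the same center form a cluster. The clusters fall into $O(\log n)$ levels. Level $i$ receives costs $c_{i-1}$ and passes costs $c_i$ upwards. It makes the well-connected *core* of each cluster free to traverse, and it discounts an edge entering the core according to how close its head is to the center. Cores and discounts only shrink, so each level sees only cost increases.

Random centers were used for decremental strong connectivity by Roditty and Zwick [RZ08]. Bernstein, Probst and Wulff-Nilsen [BPW19] arranged randomly centered components in $O(\log n)$ levels, each contracting the components below it and seeing only decremental updates. We use both techniques, with the sets of a dual solution in the role of components.

**Comparison with the static reductions.** Arborescences reduce to $O(\log n)$ rounds of shortest-path computations [Lov85, FO19], and approximate distances suffice for an approximate solution [LV21]. Each round works with costs reduced by the dual values of earlier rounds. When a deletion raises a dual value, these costs *decrease*, so the resulting instances are not decremental. We avoid this by never raising a dual value during a phase.

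**Controlling the error.** The dual mass that we fail to add is estimated only up to a polylogarithmic factor. This is enough, because it only makes phases end somewhat early. Crude estimates also decide how far the cores shrink, so their errors could multiply across levels. A large penalty on entering a cluster from outside prevents this.

## 4 Weighted packings

Call a non-negative function $w$ on the non-empty subsets of $V\setminus\{r\}$ *admissible* if it is non-increasing under inclusion and, whenever $X\cap Y\neq\emptyset$,

$$\Delta_w(X,Y):=w(X\cap Y)+w(X\cup Y)-w(X)-w(Y)\ge0 .$$

Edmonds' packing is optimal for all admissible weights at once. This is a form of Frank's two-phase greedy method [Fra99]. We include a proof because we reuse its steps.

**Lemma 4.1.** *Fix a contraction structure and an admissible $w$. There is a vector $x\ge0$ supported on the chosen edges, integral if $w$ is, such that $\mathrm{gap}(X):=x(\mathrm{in}(X))-w(X)$ is non-negative for all $X$ and zero on $\mathcal L$. Moreover, every packing $z$ satisfies*

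$$\sum_X z_X\big(w(X)+\mathrm{gap}(X)\big)\ \le\ \sum_e c(e)x(e)\ =\ \sum_U y_U\,w(U). \tag{2}$$

*Proof.* Process $\mathcal L$ from larger to smaller sets, and choose $x(e_U)$ so that $x(\mathrm{in}(U))=w(U)$. If $U$ is maximal, no other chosen edge enters it. If $U$ has parent $P\in\mathcal L$, then by (1) the other chosen edges contribute at most $w(P)\le w(U)$. So $x\ge0$.

The function $x(\mathrm{in}(\cdot))$ is submodular. Hence every $Y\in\mathcal L$ meeting $X$ satisfies

$$\mathrm{gap}(X)\ \ge\ \mathrm{gap}(X\cap Y)+\mathrm{gap}(X\cup Y)+\Delta_w(X,Y). \tag{3}$$

Given $X\notin\mathcal L$, let $P$ be the smallest set of $\mathcal L\cup\{V\}$ containing $X$. The *pieces* of $X$ are its non-empty intersections $X\cap Y$ with children $Y$ of $P$. A piece is *fed* if both ends of $e_Y$ lie in $X$. By (1),

$$\text{every chosen edge that enters an unfed piece also enters } X. \tag{4}$$

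We prove $\mathrm{gap}(X)\ge0$ by induction on $|P|$. If some piece $X'$ is unfed, then $x(\mathrm{in}(X))\ge x(\mathrm{in}(X'))\ge w(X')\ge w(X)$. If all pieces are fed, then $P\ne V$ by property 3 of Theorem 2.1, and $X$ meets every child of $P$ by property 2. Add these children to $X$ one at a time. By (3) and the induction hypothesis for the pieces, no step increases the gap. Thus $\mathrm{gap}(X)\ge\mathrm{gap}(P)=0$.

The left side of (2) is $\sum_X z_X\,x(\mathrm{in}(X))$, so the inequality follows from the packing constraints. For $z=y$ it is an equality, since chosen edges are tight. ∎

**Corollary 4.2.** *For every $S\ni r$, we have $f(c,S)=\sum_{U\cap S=\emptyset}y_U$.*

*Proof.* An $S$-forest enters every set disjoint from $S$, which gives "$\ge$". The indicator of $X\cap S=\emptyset$ is admissible. The support of the corresponding integral $x$ enters every set disjoint from $S$, so it contains an $S$-forest. Now (2) gives "$\le$". ∎

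Since $|X\cap Y|\,|X\cup Y|\le|X|\,|Y|$, both $\omega(X)=1+\ln(n/|X|)$ and $\omega-1$ are admissible. Our potential is

$$\Phi(c)=\sum_U y_U\,\omega(U),\qquad\text{so that}\qquad \mathrm{OPT}\le\Phi\le(1+\ln n)\,\mathrm{OPT}. \tag{5}$$

By (2), $\Phi$ and $\Phi-\mathrm{OPT}$ are maxima over all packings. Hence they do not depend on the choice of contraction structure, and neither increases when costs decrease or edges are inserted.

The next lemma makes precise how the dual mass moves.

**Lemma 4.3.** *Let $y$ and $z$ be the packings of contraction structures for costs $c^0$ and $c\ge c^0$, respectively. There are numbers $\pi(U,X)\ge0$, non-zero only if $X\subseteq U$, with $\sum_X\pi(U,X)=y_U$ for all $U$ and $\sum_U\pi(U,X)\le z_X$ for all $X$.*

*Proof.* Corollary 4.2 with $S=V\setminus U$ gives $\sum_{U'\subseteq U}y_{U'}\le\sum_{X\subseteq U}z_X$. Process the laminar family of $y$ from smaller to larger sets, assigning to each $U$ an amount $y_U$ of unused $z$-mass on subsets of $U$. By laminarity, such mass has so far been used only by proper subsets of $U$. The inequality shows that enough remains. ∎

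## 5 Handling insertions

Take a contraction structure at the start of a phase. Its *backbone* $Q$ consists of the chosen edges, except that for each non-singleton $P\in\mathcal L$ we omit the chosen edge of one largest child of $P$. We ignore directions in $Q$. By properties 2 and 3 of Theorem 2.1, $Q$ is a spanning tree of $V$.

In this section, $x$ and $\mathrm{gap}$ are those of Lemma 4.1 for $w=\omega$.

**Lemma 5.1.** *If $\mathrm{gap}(X)<1/10$, then $Q[X]$ is connected.*

*Proof.* Sets of $\mathcal L$ are connected in $Q$. For $X\notin\mathcal L$, we use the pieces and the induction from the proof of Lemma 4.1. By (3), every piece has gap less than $1/10$, so it is connected.

If two pieces were unfed, (4) would give $x(\mathrm{in}(X))\ge2\omega(X)$ and hence $\mathrm{gap}(X)\ge1$. If all pieces are fed, their feeding edges join them in a cycle. Only one of these edges is missing from $Q$, so $Q[X]$ is connected.

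It remains to treat the case of exactly one unfed piece $X_1=X\cap Y_1$. Following feeding edges backwards from any piece leads to $X_1$. So we are done unless $P\ne V$ and the largest child $Y$ whose edge was omitted has a fed piece. Suppose that it does, so that $Y\ne Y_1$. By (4),

$$1/10>\mathrm{gap}(X)\ge\omega(X_1)-\omega(X)=\ln(|X|/|X_1|),$$

and therefore $|X_1|>0.9|X|$. It follows that $|X\cap Y|<0.1|X|$ and $|Y|\ge|Y_1|>0.9|X|$, so $|X\cup Y|<2.2|Y|$. Then (3) gives

$$\mathrm{gap}(X)\ge\Delta_\omega(X,Y)=\ln\frac{|X|\,|Y|}{|X\cap Y|\,|X\cup Y|}>\ln\frac{10}{2.2}>1,$$

a contradiction. ∎

An *assignment* selects, for each $v\ne r$, an edge $b_v$ of the current graph with head $v$, and an edge $q_v$ on the path of $Q$ between the ends of $b_v$. The edges $q_v$ must be distinct. Let $\mathrm{REL}$ be the least value of $\sum_v c(b_v)$ over all assignments.

**Lemma 5.2.** *Let $D$ and $\Phi^0$ be the optimum and the potential at the start of the phase. After any sequence of insertions,*

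$$D-11(\Phi^0-\Phi)\ \le\ \mathrm{REL}\ \le\ \mathrm{OPT}.$$

*Proof.* The upper bound is the usual basis-exchange argument [Bru69]. Any $k$ edges of an arborescence form a forest, so their paths in $Q$ together contain at least $k$ edges. By Hall's theorem, the arborescence extends to an assignment.

For the lower bound, let $z$ be the packing of a contraction structure of the current graph. Suppose $r\notin X$ and $Q[X]$ is connected. The $|X|$ edges $b_v$ with $v\in X$ cannot all lie inside $X$, since the distinct edges $q_v$ would then lie among the $|X|-1$ edges of $Q[X]$. So every assignment enters $X$. By Lemma 5.1,

$$\mathrm{REL}\ \ge\sum_{X:\ Q[X]\text{ connected}}z_X\ \ge\ \mathrm{OPT}-10\sum_X z_X\,\mathrm{gap}(X).$$

Since $z$ is also a packing for the graph at the start of the phase, (2) bounds the last sum by $\Phi^0-\Phi$. Finally, $D-\mathrm{OPT}\le\Phi^0-\Phi$ by the monotonicity of $\Phi-\mathrm{OPT}$. ∎

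**Lemma 5.3.** *$\mathrm{REL}$ is the value of a minimum-cost flow instance of size $\tilde O(m)$ with a fixed demand. The instance is built in time $\tilde O(m)$, and an insertion into $G$ inserts at most four arcs, found in time $O(\log n)$.*

*Proof.* Root $Q$ at $r$. Create a node for each upward path of $Q$ whose number of edges is a power of two. Paths of one edge have demand 1, and each longer path has zero-cost arcs to its two halves. Each $v\ne r$ has a node with supply 1.

For an edge $(u,v)$ of $G$, the path of $Q$ between $u$ and $v$ is a union of at most four of these upward paths, possibly overlapping. We find them by binary lifting, and we add an arc of cost $c(u,v)$ from $v$ to each. All capacities are $n$. Every assignment gives a flow of the same cost, and every integral flow decomposes into paths that give an assignment of the same cost. ∎

## 6 Maintaining crude estimates

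We now turn to deletions, beginning with a polylogarithmic approximation.

**Lemma 6.1.** *There is an integer $\alpha=O(\log^4m)$ with the following property. Let $H$ be a graph as in Lemma 2.4, with a root that reaches every vertex. We can maintain a non-decreasing number $a$ that always satisfies $\mathrm{OPT}(H)\le a\le\alpha\,\mathrm{OPT}(H)$. If the cost increases are independent of the random choices of this structure, its expected total time is $\tilde O(\kappa|H|)$.*

The construction combines the bunches of Thorup and Zwick [TZ05] with weight doubling as in online set cover [AAA+09]. In this section, $r$ and $\mathrm{OPT}$ refer to $H$, which we may assume has $n_H\ge2$ vertices.

Let $\mathrm{vol}(v)$ be one plus the in-degree of $v$, and let $J=\lceil\lg|H|\rceil$. Put $R_0=V(H)$ and $R_J=\{r\}$. For $0<j<J$, let $R_j$ contain $r$, and let it contain each other vertex $v$ with probability $\min\{1,\mathrm{vol}(v)/2^j\}$. All these choices are independent. Let $j(v)$ be the largest $j$ with $v\in R_j$. We maintain 2-approximate distances from each $R_j$ by Lemma 2.4.

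For each $k\ge0$ such that $2^k$ is at most a fixed polynomial upper bound on $\mathrm{OPT}$, we run a separate copy of the following procedure with $\rho=2^k/(2J+3)$.

> **Algorithm 1:** $\mathrm{Scale}(k)$
>
> Initially, every vertex has weight $\mu(u)=1/(2n_H)$, no vertex is active, and $\nu_k=0$. At the start and after each update:
>
> 1. *Activate* every inactive $v\ne r$ whose estimated distance from $R_{j(v)+1}$ exceeds $2\rho$. To do so, compute $I_v=\{u:\mathrm{dist}(u,v)\le\rho\}$, and from now on maintain 2-approximate distances to $v$ in $H[I_v]$.
> 2. For each active $v$, let $N_v$ be the set of $u\in I_v$ whose estimated distance to $v$ is at most $2\rho$.
> 3. While some active $v$ has $\mu(N_v)<1$, double all weights in $N_v$ and increment $\nu_k$.

The output is $a=(\lfloor\lg n_H\rfloor+1)\sum_k2^k\nu_k$.

Since distances only grow, $N_v$ only shrinks and always contains every $u$ with $\mathrm{dist}(u,v)\le\rho$. It does not contain $r$, because $r\in R_{j(v)+1}$ and this set is at distance more than $\rho$ from an active $v$. Each round of step 3 adds weight less than 1, so the total weight is at most $\nu_k+1/2$. A weight is doubled only while it is below 1, and hence $O(\log m)$ times.

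**Claim 6.2.** *$a\le O(\log^4m)\cdot\mathrm{OPT}$.*

*Proof.* Fix $k$. Take a currently optimal arborescence, and let $d(v)$ be the cost of its path from $r$ to $v$. For an offset $o\in[0,\rho)$, let $Z$ contain the head of each tree edge $(u,v)$ for which the interval $(d(u),d(v)]$ meets $o+\rho\mathbb Z$. By averaging, some offset gives $|Z|\le\mathrm{OPT}/\rho$.

Every vertex is reached from $Z\cup\{r\}$ within distance $\rho$. So every set $N_v$ meets $Z$ now, and it also did so at all earlier times. Each past round of step 3 has thus doubled a weight in $Z$. Therefore $\nu_k=O(|Z|\log m)$ and $2^k\nu_k=O(\log^2m)\,\mathrm{OPT}$. There are $O(\log m)$ values of $k$. ∎

**Claim 6.3.** *$\mathrm{OPT}\le a$.*

*Proof.* Take a contraction structure for the current costs, and link every non-singleton set to one largest child. This splits $\mathcal L$ into chains, each descending from a top set $C$ to a singleton $\{t\}$. If a chain has total mass $h$, then every path from outside $C$ to $t$ costs at least $h$.

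A top set properly contained in another top set has at most half its size. Grouping the chains by $\lfloor\lg|C|\rfloor$ therefore gives at most $\lfloor\lg n_H\rfloor+1$ classes, each with pairwise disjoint top sets.

Consider a chain with $h\ge2^k=(2J+3)\rho$. Start at $v=t$. While $v$ is neither $r$ nor active, replace it by a vertex of $R_{j(v)+1}$ that reaches it within distance $2\rho$. After at most $J$ steps we stop at a vertex $v$ with $\mathrm{dist}(v,t)\le2J\rho<h$. So $v\in C$, and $v$ is active. All of $N_v$ reaches $t$ within distance $(2J+2)\rho<h$. Hence $N_v\subseteq C$ and $\mu(C)\ge1$.

Each class thus has at most $\nu_k$ chains of mass at least $2^k$. The masses of all chains sum to $\mathrm{OPT}$, and an integer $h\ge 0$ is at most the sum of the powers $2^k\le h$. The claim follows. ∎

*Proof of Lemma 6.1.* Only the time bound remains. Fix $k$. We compute $I_v$ by Dijkstra's algorithm. Each vertex keeps a list of the sets $N_v$ containing it, so that the sums $\mu(N_v)$ can be kept up to date. The work for an active vertex $v$ is then $\tilde O(\kappa\,\mathrm{vol}(I_v))$.

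The balls $\{u:\mathrm{dist}(u,v)\le\rho\}$ form a shrinking sequence that does not depend on our samples. Let $s_j$ be the volume of the first ball disjoint from $R_{j+1}$, or 0 if there is none. Then $\mathrm{vol}(I_v)\le\sum_{j<J:\,v\in R_j}s_j$.

If $s_j>s$, then the last ball of volume more than $s$ avoids $R_{j+1}$. For $j+1<J$, this has probability at most $\exp(-s/2^{j+1})$. Also $s_{J-1}\le|H|\le2^J$. In both cases $\mathbb E[s_j]\le2^{j+1}$. Since $s_j$ is independent of $R_j$, we get $\mathbb E[\mathrm{vol}(I_v)]\le2J\,\mathrm{vol}(v)$. Summing over $v$ and $k$ completes the proof. ∎

## 7 Initializing the hierarchy

We may assume that $r$ initially reaches every vertex. We model a deletion by raising the cost of the edge to $W_\infty=2nW$, so the edge set is fixed. At the start of a phase, let $c^0$ be the costs, let $(\mathcal L,y)$ come from a contraction structure, and let $D=\mathrm{OPT}(c^0)$.

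Order $V\setminus\{r\}$ uniformly at random. The *center* of $U\in\mathcal L$ is its first vertex. The sets with center $t$ are nested, and the largest of them is the *cluster* $C_t$. Define

$$p_t(v)=\sum_{U\ni v,\ U\text{ has center }t}y_U\qquad\text{and}\qquad h_t=p_t(t).$$

Then $p_t$ vanishes outside $C_t$, and $\sum_th_t=D$.

Let $L=\lceil2\lg n\rceil$. We redraw the order until every vertex lies in at most $L$ clusters. The *level* of $t$, and of $C_t$, is $L+1$ minus the number of clusters containing $t$. Let $S_i$ consist of $r$ and all vertices of level greater than $i$, so that $V=S_0\supseteq\dots\supseteq S_L=\{r\}$.

**Lemma 7.1.** *Each draw succeeds with probability at least $1/2$, and the hierarchy is built in expected time $\tilde O(m)$. Furthermore:*

1. *Every vertex of $C_t\setminus\{t\}$ has lower level than $t$, and clusters of equal level are disjoint.*
2. *A set $U\in\mathcal L$ meets $S_i$ if and only if its center lies in $S_i$.*
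3. *If $t$ has level $i$, then every $U\in\mathcal L$ that meets both $S_i$ and $C_t$ contains $C_t$.*

*Proof.* For a fixed $v$, list $V\setminus\{r\}$ so that all sets of $\mathcal L$ containing $v$ are prefixes. Their centers are prefix minima with respect to the random order. Position $j$ is a prefix minimum with probability $1/j$, independently of the other positions. So the number $N$ of prefix minima satisfies $\mathbb E[2^N]=\prod_{j<n}(1+1/j)=n$. Hence $\Pr[N>L]\le1/(2n)$, and a union bound gives the success probability. After a successful draw the clusters have total size at most $nL$, which gives the time bound.

If $t'\in C_t\setminus\{t\}$, then $t$ precedes $t'$. Thus $t\notin C_{t'}$, and $C_{t'}\subsetneq C_t$ by laminarity. By the same argument, every cluster containing $t$ contains $C_t$ and hence $t'$. So $t'$ lies in more clusters than $t$. Intersecting clusters are nested, and item 1 follows.

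Item 2 holds because $U$ lies in the cluster of its center. Item 3 follows from laminarity, since $C_t$ avoids $S_i$. ∎

For costs $c\ge c^0$, define

$$B_i=f(c,S_i)-f(c^0,S_i)\ge0\qquad\text{and}\qquad B=\sum_{i=0}^LB_i .$$

These quantities link our certificate to the potential.

**Lemma 7.2.** *If $c$ is fixed before the order is drawn, then $\mathbb E[B]\le2(L+1)\big(\Phi(c)-\Phi(c^0)\big)$.*

*Proof.* Take $z$ and $\pi$ from Lemma 4.3, and let $z'_X=z_X-\sum_U\pi(U,X)$. If $U$ meets $S_i$ and $X\subseteq U$ does not, then the center of $U$ lies outside $X$ by Lemma 7.1. Corollary 4.2 therefore gives

$$B_i\ \le\ \sum_{U,X}\pi(U,X)\,\mathbf 1[\text{the center of }U\text{ is not in }X]+\sum_Xz'_X .$$

Under a uniform order, the indicator has expectation $1-|X|/|U|\le\ln(|U|/|X|)=\omega(X)-\omega(U)$. Since $\omega\ge1$, the expectation of the right side is at most

$$\sum_{U,X}\pi(U,X)\big(\omega(X)-\omega(U)\big)+\sum_Xz'_X\,\omega(X)=\Phi(c)-\Phi(c^0).$$

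The right side is non-negative, so conditioning on a successful draw at most doubles its expectation. ∎

Finally, let $\ell_i(e)$ be the total mass $y_U$ of the sets $U\in\mathcal L$ that meet $S_i$ and are entered by $e$. Then $c^0\ge\ell_0\ge\dots\ge\ell_L=0$. If $t$ has level $i$ and $(u,v)$ is an edge with $v\in C_t$, Lemma 7.1 gives

$$\ell_{i-1}(u,v)=\ell_i(u,v)+\big(p_t(v)-p_t(u)\big)^+,\qquad\text{and}\qquad\ell_i(u,v)=0\ \text{ if }u\in C_t. \tag{6}$$

## 8 Handling deletions

Set $\beta=6\alpha(L+1)$. We maintain integral costs $c=c_0\ge c_1\ge\dots\ge c_L$, where $c$ denotes the current costs. Each $c_i$ will be non-decreasing over time and satisfy $c_i\ge\ell_i$. Given $c_{i-1}$, we maintain three objects for each vertex $t$ of level $i$.

**Discounts.** Give each edge $(u,v)$ of $G[C_t]$ the length $c_{i-1}(u,v)+p_t(u)-p_t(v)$, which is non-negative by (6). Let $d_t(v)$ be the $c_{i-1}$-distance from $v$ to $t$ in $G[C_t]$. The distance under the new lengths is $\delta_t(v)=d_t(v)+p_t(v)-h_t$. We maintain an estimate $\tilde\delta_t(v)$ by Lemma 2.4 with $\xi=1/L$. The *discount* of $v$ is $g_t(v)=p_t(v)-\tilde\delta_t(v)$. Thus $g_t(v)\le p_t(v)$ and

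$$h_t-d_t(v)-\delta_t(v)/L\ \le\ g_t(v)\ \le\ h_t-d_t(v). \tag{7}$$

**A crude estimate.** Let $H_t$ be the graph $G[C_t]$ with root $t$ and costs $c_{i-1}(u,v)+\beta\,(p_t(v)-p_t(u))^+$. For each $v\in C_t\setminus\{t\}$, add a *penalty edge* $(t,v)$ of cost $\beta p_t(v)$. Let $a_t$ be the estimate of Lemma 6.1 for $H_t$.

**The core.** Let $K_t=\{v\in C_t:\ g_t(v)>0\text{ and }\beta p_t(v)>a_t\}$.

The costs passed to the next level are as follows, where $t$ ranges over the vertices of level $i$:

$$c_i(u,v)=\begin{cases}0&\text{if }u,v\in K_t,\\[2pt] \big(c_{i-1}(u,v)-g_t(v)\big)^+&\text{if }v\in K_t\text{ and }u\notin K_t,\\[2pt] c_{i-1}(u,v)&\text{if }v\text{ lies in no core of level }i.\end{cases} \tag{8}$$

At the top, let $a_r$ be the estimate of Lemma 6.1 for $G$ with costs $c_L$. Our certificate is the sum $A=\sum_{t\in V}a_t$.

> **Algorithm 2:** $\mathrm{Delete}(e)$
>
> 1. Set $c_0(e)\gets W_\infty$.
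> 2. For $i=1,\dots,L$, pass the changes of $c_{i-1}$ to the clusters of level $i$. Update the affected discounts, estimates and cores, and then update $c_i$ by (8).
> 3. Pass the changes of $c_L$ to the structure maintaining $a_r$.
> 4. If $A>\epsilon D$, start a new phase with fresh random choices.

We first check that the levels are well defined and cheap to maintain.

**Lemma 8.1.** *Each $c_i$ is integral, non-decreasing over time, and satisfies $\ell_i\le c_i\le c_{i-1}$. For a deletion sequence fixed in advance, a phase takes expected time $\tilde O(\kappa m)$.*

*Proof.* We use induction on $i$. Discounts only decrease, cores only shrink, and discounts in a core are positive. So $c_i$ only increases, and $c_i\le c_{i-1}$. Integrality is clear.

To see that $c_i\ge\ell_i$, it suffices to consider an edge $(u,v)$ with $v\in K_t$. If $u\in C_t$, then $\ell_i(u,v)=0$. Otherwise, (6) gives $c_{i-1}(u,v)-g_t(v)\ge\ell_{i-1}(u,v)-p_t(v)=\ell_i(u,v)$.

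The value $c_i(u,v)$ changes only when $c_{i-1}(u,v)$ changes, when the discount of $v$ changes, or when $u$ or $v$ leaves a core. Each level thus adds $\tilde O(1)$ changes per edge. We find them by scanning the edges at a vertex whenever its discount or core membership changes. We keep $C_t$ sorted by $p_t$ to find the vertices that leave the core when $a_t$ grows.

The clusters of one level have total size $O(m)$, counting their edges, and all costs are polynomially bounded. The input of each crude structure is determined by the deletions, the order and the lower levels. It is therefore independent of that structure's own random choices. Lemmas 2.4 and 6.1 now give the time bound. ∎

Next we show that $A$ certifies an upper bound.

**Lemma 8.2.** *At all times, $\mathrm{OPT}(c)\le D+A$.*

*Proof.* We have $\mathrm{OPT}(c_L)\le a_r$ and $\sum_th_t=D$. So it suffices to prove

$$\mathrm{OPT}(c_{i-1})\ \le\ \mathrm{OPT}(c_i)+\sum_{t\text{ of level }i}(h_t+a_t).$$

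An optimal arborescence of $H_t$ costs at most $a_t$. A path from $t$ to $v\in K_t$ that begins with a penalty edge costs at least $\beta p_t(v)>a_t$. Hence the ordinary edges of this arborescence connect $t$ to all of $K_t$. Call this set of edges $T_t$. It satisfies $c_{i-1}(T_t)\le a_t$.

Now take an optimal arborescence for $c_i$, contract each non-empty core of level $i$, and choose an arborescence $T$ among the resulting edges. Each non-empty core $K_t$ is entered by exactly one edge of $T$, say at $v_t$. By (8), $c_{i-1}(T)\le\mathrm{OPT}(c_i)+\sum_tg_t(v_t)$.

For each such core, add $T_t$ and a shortest path from $v_t$ to $t$. By (7), the path costs at most $h_t-g_t(v_t)$. In the union, $r$ reaches every vertex of $G$, and the total cost is as claimed. ∎

The main step is to show that $A$ stays small as long as $B$ does.

**Lemma 8.3.** *At all times, $A\le4\alpha\beta B$.*

We prove this through two claims. Let $F_j$ be an optimal $S_j$-forest for the current costs $c$. Let $A_i$ and $h(i)$ be the sums of $a_t$ and of $h_t$, respectively, over the vertices of level $i$, and put $A_{L+1}=a_r$.

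**Claim 8.4.** *For $0\le j\le L$, we have $c_j(F_j)\le3(B_j+A/\beta)$.*

*Proof.* Write $F=F_j$, and for $0\le i\le j$ let $\psi_i=c_i(F)-\sum_{i<k\le j}h(k)$. Then $\psi_j=c_j(F)$, and $\psi_0=B_j$ by Corollary 4.2 and Lemma 7.1. Since $(1+1/L)^L<3$, it is enough to show that

$$\psi_i\le(1+1/L)\,\psi_{i-1}+A_i/\beta\qquad\text{for }1\le i\le j. \tag{9}$$

Let $t$ have level $i$. The cluster $C_t$ avoids $S_j$, so the path of $F$ to $t$ enters it. Let $P_t$ be the suffix of this path that begins with the last edge entering $C_t$. For distinct $t$ of level $i$, these suffixes are edge-disjoint.

Put $c'=c_{i-1}-\ell_i\ge0$ and $\eta_t=c'(P_t)-h_t$. The forest $F$ enters every set avoiding $S_j$, so $\ell_i(F)\ge\sum_{i<k\le j}h(k)$. Consequently,

$$\sum_{t\text{ of level }i}\eta_t\ \le\ c'(F)-h(i)\ \le\ \psi_{i-1}. \tag{10}$$

For a vertex $v$ on $P_t$, let $\sigma(v)$ be the $c_{i-1}$-cost of the part of $P_t$ from $v$ to $t$. Suppose $v\in C_t$. By (6), the part after $v$ has $c'$-cost exactly $\sigma(v)$, and the part before $v$ has $c'$-cost at least $p_t(v)$. Hence $0\le\delta_t(v)\le\sigma(v)+p_t(v)-h_t\le\eta_t$, and (7) yields

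$$\sigma(v)+g_t(v)\ \ge\ h_t-\eta_t/L. \tag{11}$$

We claim that passing from $c_{i-1}$ to $c_i$ saves at least $\theta_t:=h_t-\eta_t/L-a_t/\beta$ on $P_t$. Let $u$ be the last vertex of $P_t$ outside $K_t$. We first check that $\sigma(u)\ge\theta_t$.

- If $u\notin C_t$, then $u$ is the first vertex of $P_t$, and $\sigma(u)\ge c'(P_t)\ge h_t$.
- If $u\in C_t$, then $g_t(u)\le a_t/\beta$, by the definition of the core and $g_t\le p_t$. Now apply (11).

If $u=t$, this says that $\theta_t\le0$, and there is nothing to prove. Otherwise, let $v\in K_t$ be the successor of $u$. All edges after $v$ become free, and the edge $(u,v)$ is discounted. The saving is therefore at least

$$\sigma(v)+\min\{c_{i-1}(u,v),\,g_t(v)\}=\min\{\sigma(u),\ \sigma(v)+g_t(v)\}\ge\theta_t .$$

No other edge of $F$ becomes more expensive. Summing over $t$ and using (10), we get

$$c_i(F)\le c_{i-1}(F)-h(i)+\psi_{i-1}/L+A_i/\beta,$$

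which is (9). ∎

**Claim 8.5.** *For $0\le j\le L$, we have $A_{j+1}\le\alpha\big(c_j(F_j)+\beta B_j\big)$.*

*Proof.* For $j=L$, this holds because $F_L$ is an arborescence. Let $j<L$, and let $t$ have level $j+1$. Then $t$ is the only vertex of $S_j$ in $C_t$.

For each $v\in C_t\setminus\{t\}$, consider its incoming edge $(u,v)$ in $F_j$. Keep this edge if $u\in C_t$, and otherwise replace it by the penalty edge $(t,v)$. The result is an arborescence of $H_t$. By (6), the edge selected for $v$ costs at most $c_j(u,v)+\beta\,\ell_j(u,v)$. Summing over the disjoint clusters of level $j+1$ gives

$$A_{j+1}\le\alpha\big(c_j(F_j)+\beta\,\ell_j(F_j)\big).$$

It remains to bound $\ell_j(F_j)$. The forest $F_j$ enters every set that avoids $S_j$. By Corollary 4.2,

$$f(c,S_j)=c(F_j)\ge\ell_0(F_j)\ge\ell_j(F_j)+f(c^0,S_j).$$

Thus $\ell_j(F_j)\le B_j$. ∎

*Proof of Lemma 8.3.* Combine the two claims and sum over $j$ to get

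$$A\ \le\ \alpha(3+\beta)B+\frac{3\alpha(L+1)}{\beta}\,A\ =\ \alpha(3+\beta)B+\frac A2 .$$

Since $\beta\ge3$, the lemma follows. ∎

## 9 Putting the pieces together

*Proof of Theorem 1.1.* An incremental graph search detects, in total time $O(m)$, the first moment at which $r$ reaches all vertices. The first phase starts then.

Each phase computes and stores an optimal arborescence, of cost $D$, and builds the backbone. If $D=0$, the arborescence stays optimal forever. Otherwise we run Theorem 2.2 on the instance of Lemma 5.3, with the largest integer below $D/(1+\epsilon)$ as threshold. The phase ends when this threshold is reached. Until then, $\mathrm{OPT}\ge\mathrm{REL}\ge D/(1+\epsilon)$, so the stored arborescence is a valid answer.

When the phase ends, $D-\mathrm{REL}>\epsilon D/2$. By Lemma 5.2 and (5),

$$\Phi^0-\Phi\ \ge\ \frac{\epsilon D}{22}\ \ge\ \frac{\epsilon\,\Phi^0}{22(1+\ln n)} .$$

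The potential is polynomially bounded, and it is at least 1 unless it is zero. So there are $O(\epsilon^{-1}\log^2n)$ phases, each taking time $m^{1+o(1)}$. ∎

*Proof of Theorem 1.2.* If a phase starts with $D\ge W_\infty$, every arborescence uses a deleted edge, and from then on we report that none exists. Otherwise $D\le(n-1)W$, and we answer $D$ throughout the phase. By Lemma 8.2, $D\le\mathrm{OPT}(c)\le(1+\epsilon)D<W_\infty$. Hence an optimal arborescence for $c$ uses no deleted edge, and the answer is correct.

To bound the time, condition on the adversary's random choices and on everything before a given phase. The answer does not change during the phase. The deletions therefore follow a sequence that is determined in advance, namely the one the adversary would issue if the answer remained $D$. In particular, Lemmas 7.2 and 8.1 apply.

A phase with $D=0$ ends only when $A>0$. By Lemma 8.3 this implies $B>0$, and so $\mathrm{OPT}>0$. There is thus at most one such phase.

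Now let $D>0$ and $\gamma=\epsilon/(16\alpha\beta(L+1))$. Let $\tau$ be the last time in the fixed sequence at which $\Phi\le\Phi(c^0)+\gamma D$. By Lemma 7.2 and Markov's inequality, with probability at least $1/2$ we have $B\le\epsilon D/(4\alpha\beta)$ at time $\tau$. Since $B$ only grows, Lemma 8.3 then gives $A\le\epsilon D$ up to and including time $\tau$.

So with probability at least $1/2$, whatever the past, a phase is either the last one or increases $\Phi$ by a factor of at least $1+\gamma/(1+\ln n)$. The potential never decreases and is polynomially bounded. The expected number of phases is therefore $O(\gamma^{-1}\log^2n)=\tilde O(1/\epsilon)$. Each takes expected time $\tilde O(\kappa m)$ conditioned on the past, for a total of $m^{1+o(1)}/\epsilon$. ∎

## 10 Conclusion

The cost of a minimum arborescence can be maintained within a factor $1+\epsilon$ in total time $m^{1+o(1)}/\epsilon$, under insertions or under deletions. Under insertions, an arborescence achieving this approximation can be maintained as well. We leave three questions open.

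- Can the decremental algorithm be made deterministic? It uses randomness for the centers and for the samples of Section 6.
- Can a decremental algorithm report an approximate arborescence on request in time $n^{1+o(1)}$? The bound in Appendix A concerns only explicitly stored solutions.
- Can one detect in almost-linear total time the exact moment at which $\mathrm{OPT}$ crosses a given threshold, as is possible for minimum-cost flow?

## A Lower bounds

**The dependence on $\epsilon$.** Under the OMv conjecture, exact $s$–$t$ distances in unweighted incremental or decremental graphs with $m=O(n^2)$ cannot be maintained in total time $O(n^{3-\delta})$ for any constant $\delta>0$ [HKNS15].

Take $r=s$, and add zero-cost edges from $t$ to all other vertices. Then $\mathrm{OPT}=\mathrm{dist}(s,t)$, and an approximation with $\epsilon=1/(2n)$ determines this integer. Total time $m^{1+o(1)}/\epsilon^{1-\delta}$ would therefore contradict the conjecture.

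**Explicit solutions under deletions.** Take $k$ paths leaving $r$ and $k$ paths entering a vertex $t$. The paths are otherwise disjoint, and each has $k$ edges of cost 1. Add a zero-cost *connector* from the end of each path of the first kind to the start of each path of the second kind. Also add zero-cost edges from $t$ to all other vertices. Then $m=\Theta(k^2)$, and $\mathrm{OPT}=2k$ as long as a connector remains.

A $5/4$-approximate arborescence reaches $t$ through two of the paths and one connector. It has at most $k/2$ further edges of cost 1. The adversary deletes that connector. The next arborescence must contain an entire path different from those two, so it gains at least $k/2$ edges. Repeating this $k^2-1$ times forces $\Omega(m^{3/2})$ changes.

## B Proof of Lemma 2.4

Reverse all edges if distances to the set are required. Add a new source with zero-length edges to the given set.

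Let $\zeta=\xi/10$ and $\Gamma=\{0\}\cup\{\lfloor(1+\zeta)^j\rfloor:j\ge0\}$. Rounding a non-negative integer up to $\Gamma$ increases it by a factor of at most $1+\zeta$. Only $\tilde O(1)$ values of $\Gamma$ are needed to round all possible lengths and estimates.

Let $M=\lceil2|V(H)|/\zeta\rceil$. Replace each edge by one path of two edges, with lengths $Mg+1$ and $1$, for each needed value $g\in\Gamma$ that is at least its length. When the length of the edge grows beyond $g$, delete the corresponding path. This gives a decremental graph of size $\tilde O(|H|)$ with positive, polynomially bounded integer lengths. We apply Theorem 2.3 to it with accuracy $\zeta$.

A finite distance $d$ in $H$ becomes a distance between $Md$ and $M((1+\zeta)d+\zeta)$. Divide its estimate by $M$ and round down. The result is zero if $d=0$, and otherwise it lies between $d$ and $(1+\zeta)(1+2\zeta)d$.

We report the running maximum of this value, rounded up to $\Gamma$. Since $d$ never decreases, the reported value lies between $d$ and $(1+\zeta)^2(1+2\zeta)d\le(1+\xi)d$. It only increases, and it takes $\tilde O(1)$ different values. ∎
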